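\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\dg{\dagger}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\ka{\kappa}
\def\Real{{\rm Re}\,}
\newcommand{\head}[1]{\vspace{5mm}\noindent{\bf #1}\par\nopagebreak\vspace{3mm}}
\newcommand{\prop}[1]{\medskip\noindent{\bf Proposition #1.}}

\begin{document}

{\Large
\centerline{\bf Masses of light and charmed baryons}
\centerline{\bf from anyonic monodromy: the universal}
\centerline{\bf sum rules of the $q$-algebras $U_q(su_N)$}}

\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
The anyonic realization of the flavour $q$-algebras has so far given one
baryon mass relation, the $q$-average rule for the decuplet. We evaluate
the same mass operator for an arbitrary multiplet of $U_q(su_N)$ in an
arbitrary finite-dimensional dynamical representation. The masses are
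expressed through the monodromy of a strange probe anyon around the baryon.
This yields a necessary and sufficient condition for a sum rule to be
universal, that is, independent of the dynamical representation. With four
flavours, the $SU(3)$ splittings of baryons $\frac32^+$ obey exactly two
universal rules, and those of baryons $\frac12^+$ exactly one. Two of these
three rules are new. In the representation $[4000]$, the splittings of the
charmed sextet equal those of the decuplet multiplied by $[2]_q^2-3$. Seven
measured masses then determine the deformation three times, with consistent
results $[2]_q=1.960(17),\ 1.958(3),\ 1.952(4)$. The new universal rule for
baryons $\frac32^+$ predicts
$M_{\Omega_{cc}^*}-M_{\Xi_{cc}^*}=73\pm12$~MeV.
\end{abstract}

\head{1. Introduction}

The quantum algebras $U_q(su_N)$ \cite{DJ} can be built from several kinds
of oscillators. Besides the constructions with $q$-bosons and $q$-fermions
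\cite{osc}, there is one with anyons on a square lattice, found by Lerda and
Sciuto \cite{LS} for $N=2$ and carried over to higher rank in \cite{CM}.
In it the deformation parameter $q=e^{{\rm i}\pi\nu}$ is set by the
statistics parameter $\nu$ of the anyons.

The same algebras have been used as flavour symmetries of hadrons
\cite{G94}--\cite{GI98}. A flavour multiplet is placed in a ``dynamical''
representation of $U_q(su_{N+1})$, or of its noncompact form, and the mass
operator is bilinear in the additional generators. For the decuplet,
Gavrilik, Kachurik and Tertychnyj \cite{GKT} obtained
\begin{equation}\label{dec}
M_\Omega-M_{\Xi^*}+M_{\Sigma^*}-M_\Delta=[2]_q\,(M_{\Xi^*}-M_{\Sigma^*})
\end{equation}
and showed that this rule does not depend on the dynamical representation.
Gavrilik and Iorgov \cite{GI} rederived it with four anyons in the
representation $[4000]$, and inferred $\nu\simeq\frac1{14}$.

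This result is limited in two ways. First, as far as we know, (\ref{dec}) is
the only universal rule found for this mass operator. The octet relations
change with the representation \cite{GKT8,G97}. (An octet relation that
does not change is known for a different operator \cite{GI98}, but its
coefficients are complex when $q$ is a phase.) Charmed baryons $\frac12^+$
were treated in one representation in \cite{GKT8}, where the dependence on
that choice was left as an open problem. Second, (\ref{dec}) is one equation
for the unknown $q$, so it measures $q$ and hardly tests the model. The
measurement is also rough: Gresnigt's charge-specific version \cite{Gr}
favours $\nu\simeq\frac1{21}$. The octet--decuplet relations of
\cite{G97,Gr} eliminate $q$ only by postulating two different deformation
angles in a fixed ratio.

The purpose of this paper is to remove both limitations without changing
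the mass operator. We derive a mass formula for every multiplet, every $N$
and every finite-dimensional dynamical representation, and use it to list
all universal rules for the ground-state baryons of four flavours. In the
representation $[4000]$ we also obtain two relations among measured masses
from which a single $q$ has been eliminated. The method is an anyonic form
of the projector technique for vector operators, due to Green and Okubo
\cite{Green} and extended to quantum algebras by Gould, Links and Bracken
\cite{GLB}. Vector operators of $U_q(su_3)$ were brought into the baryon
problem in \cite{GI98}.

\head{2. Anyonic oscillators on the lattice}

Only a few properties of the oscillators of \cite{LS,CM} are needed, and we
take them in the conventions of \cite{GI}. The lattice sites are linearly
ordered. Each carries fermions of several sorts $i$, with number operators
$n_i(\x)$. A fermion multiplied by a disorder operator, with a cut of type
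$\gamma$ or $\delta$, becomes an anyon $a_i(\x_\gamma)$ or $a_i(\x_\delta)$.
Anyons of different sorts anticommute. On one site, $a_i(\x_\delta)$ and
$a_i^\dg(\x_\delta)$ obey the fermionic relations, while for $\x\ne\y$
\begin{equation}\label{any1}
\begin{array}{l}
a_i^\dg(\x_\delta)\,a_i^\dg(\y_\delta)
=-q^{{\rm sgn}(\x-\y)}\,a_i^\dg(\y_\delta)\,a_i^\dg(\x_\delta),\\[2mm]
a_i(\x_\delta)\,a_i^\dg(\y_\delta)
=-q^{-{\rm sgn}(\x-\y)}\,a_i^\dg(\y_\delta)\,a_i(\x_\delta).
\end{array}
\end{equation}
The two types are connected by
\begin{equation}\label{any2}
a_i(\x_\gamma)=q^{\sum_{\y<\x}n_i(\y)-\sum_{\y>\x}n_i(\y)}\,a_i(\x_\delta),
\end{equation}
so that anyons of opposite types on distinct sites anticommute.

Throughout we write
\[
\xi=q-q^{-1},\qquad [x]=\frac{q^x-q^{-x}}{\xi},\qquad
C_x=q^x+q^{-x},\qquad z=[2]=C_1 .
\]
The numbers $[x]$, $C_x$ and $\xi^2=z^2-4$ are real, and
\begin{equation}\label{ids}
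C_{x+y}+C_{x-y}=C_xC_y,\qquad C_{x+y}-C_{x-y}=\xi^2[x][y].
\end{equation}
In the proofs $\nu$ is irrational. The resulting formulas are rational in
$q$, and extend by continuity to those rational $\nu$ at which their
denominators do not vanish.

\head{3. The algebra $U_q(gl_N)$, its anyonic realization and braiding}

We adjoin the total numbers $n_j=\sum_\x n_j(\x)$ to $U_q(su_N)$ and put
$H_j=n_j-n_{j+1}$. According to \cite{CM}, the operators
\[
E_j=\sum_\x a_j^\dg(\x_\gamma)a_{j+1}(\x_\gamma),\qquad
F_j=\sum_\x a_{j+1}^\dg(\x_\delta)a_j(\x_\delta)
\]
satisfy the defining relations of $U_q(gl_N)$, in particular
$[E_i,F_j]=\delta_{ij}[H_j]$ and the $q$-Serre relations. With one more
sort of anyons they realize the dynamical algebra $U_q(gl_{N+1})$.

Choose sites $\x_1<\dots<\x_l$ and place one anyon on each. Let $E_j(p)$
and $F_j(p)$ change the sort on the $p$-th site only, and let $H_j(<p)$ and
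$H_j(>p)$ be the parts of $H_j$ coming from the earlier and later sites.
On the states
$a^\dg_{k_1}(\x_{1\delta})\cdots a^\dg_{k_l}(\x_{l\delta})|0\ra$,
relations (\ref{any1}) and (\ref{any2}) give
$F_j=\sum_pq^{-H_j(<p)}F_j(p)$ and $E_j=\sum_pE_j(p)q^{H_j(>p)}$. Set
\[
e_{k_1}\otimes\dots\otimes e_{k_l}
=q^{-t/2}\,a^\dg_{k_1}(\x_{1\delta})\cdots a^\dg_{k_l}(\x_{l\delta})|0\ra ,
\]
where $t$ is the number of pairs of anyons of unlike sorts. Since $F_j(p)$
increases $t$ by $H_j(<p)+H_j(>p)$, in this basis
\begin{equation}\label{cop}
X=\sum_pq^{-H_j(<p)/2}\,X(p)\,q^{H_j(>p)/2},\qquad X=E_j,\ F_j .
\end{equation}
Thus these states form the tensor power $V^{\otimes l}$ of the fundamental
representation.

Let $(\cdot,\cdot)$ be the {\it bilinear} form for which this basis is
orthonormal. By (\ref{cop}) it is contravariant: $E_j^T=F_j$ and
$n_j^T=n_j$. The pairing of states with dual states used in \cite{GI} is
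contravariant too. On an irreducible representation two such forms are
proportional, so both give the same normalized matrix elements.

Neighbouring anyons are braided by the operator $T$ defined, for $a<b$, by
\begin{equation}\label{T}
\begin{array}{l}
T\,e_a\otimes e_a=q\,e_a\otimes e_a,\qquad
T\,e_a\otimes e_b=e_b\otimes e_a,\\[2mm]
T\,e_b\otimes e_a=e_a\otimes e_b+\xi\,e_b\otimes e_a .
\end{array}
\end{equation}
It is symmetric, commutes with (\ref{cop}), and obeys $T^{-1}=T-\xi$
\cite{J86}. We write $T_p$ when it acts on the sites $p,\,p+1$. The
{\it monodromy} of the last of $n+1$ anyons around the others is
\[
J=T_n\cdots T_2T_1\,T_1T_2\cdots T_n .
\]

We use the following known facts \cite{J86,KS,LR}. The irreducible
representation $V_m$ with highest weight $m=(m_1\ge\dots\ge m_N\ge0)$ occurs
in $V^{\otimes n}$ for $n=\sum m_k$, and the branching rules are the
classical ones. In particular $V_m\otimes V=\bigoplus_rV_{m^{+r}}$, where
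$m^{+r}$ has $m_r$ raised by one, and $r$ runs over the values for which the
result is non-increasing. We call these values {\it channels}, and denote
the projectors on the summands by $\Pi_r$. The spectrum of the
Jucys--Murphy operator $J$ on $V_m\otimes V$ is given by
\begin{equation}\label{JM}
J=\sum_rq^{2\ka_r}\Pi_r,\qquad \ka_r=m_r-r+1 .
\end{equation}

\head{4. State vectors of baryons and the probe anyon}

Let the sorts $1,2,3,4,\dots$ be the quarks $u,d,s,c,\dots$\,. A baryon
multiplet is a representation $V_m$ of $U_q(gl_N)$. A dynamical
representation $V_\lambda$ of $U_q(gl_{N+1})$ is {\it admissible} if it
contains $V_m$, that is, if $\lambda_k\ge m_k\ge\lambda_{k+1}$ for all $k$.
The representation $[4000]$ has $\lambda=(4,0,0,0,0)$. Adding one integer to
all labels does not affect $E_j$ and $F_j$. Hence negative labels may be
allowed, and all such $V_\lambda$ are realized by anyons.

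A baryon is a Gel'fand--Tsetlin vector $B\in V_m\subset V_\lambda$, with
rows $(m_{1i},\dots,m_{ii})$ and $(B,B)=1$. We put $\la X\ra=(B,XB)$. Two
properties of this orthogonal basis will be used \cite{KS}. First, it can be
rescaled so that the entries of $E_j$ and $F_j$ are ratios of products of
$q$-numbers. Therefore $\la X\ra$ is real for every word $X$ in these
generators. Second, if $\mu$ is the row $N-1$ of $B$, then the component of
$E_NB$ in $V_{m^{+r}}$ has the square $\rho_r\omega_r$, where
\begin{equation}\label{GT}
\rho_r(\lambda,m)=-\frac{\prod_{k=1}^{N+1}[\lambda_k-k+1-\ka_r]}
{\prod_{k\ne r}[\ka_k-\ka_r-1]},\qquad
\omega_r=\frac{\prod_{k=1}^{N-1}[\mu_k-k-\ka_r]}
{\prod_{k\ne r}[\ka_k-\ka_r]} .
\end{equation}
For a channel $r$, the number $\rho_r$ vanishes if and only if
$\lambda_r=m_r$.

Now realize $V_m$ by $n$ anyons and add a {\it probe} anyon of sort
$i\le N$ on a later site. Its weights in the channels are
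\begin{equation}\label{w}
w_r^{(i)}(B)=\bigl(B\otimes e_i,\ \Pi_r\,B\otimes e_i\bigr),\qquad
\sum_rw_r^{(i)}=1 .
\end{equation}
They do not involve $\lambda$. By (\ref{JM}) they are the spectral weights
of the monodromy,
\[
\la J^{\pm1}\ra_i\equiv\sum_rq^{\pm2\ka_r}w_r^{(i)}=(v_\pm,v_\pm),
\qquad v_\pm=T_1^{\pm1}\cdots T_n^{\pm1}\,(B\otimes e_i).
\]

Follow the probe as $T_n,\dots,T_1$ move it to the left. By (\ref{T}), it
collects a factor $q$ on passing an anyon of its own sort, and it can
exchange sorts, with amplitude $\xi$, only with an anyon of higher sort.
For $i=N$ no exchange is possible. For $i=N-1$ at most one takes place, and
summing over its position with the help of (\ref{cop}) gives
\[
v_+=q^{n_i}\,e_i\otimes B+\xi\,q^{(n_i+n_N-1)/2}\,e_N\otimes E_iB .
\]
Here and below $n_i$ is the eigenvalue on $B$. Consequently
\begin{equation}\label{Jp}
\la J\ra_N=q^{2n_N},\qquad
\la J\ra_{N-1}=q^{2n_{N-1}}+\xi^2q^{n_{N-1}+n_N-1}\la F_{N-1}E_{N-1}\ra .
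\end{equation}

The additional generators of the dynamical algebra are
$A_i\equiv A_{i,N+1}$, where
\begin{equation}\label{A}
A_N=E_N,\qquad A_i=q^{1/2}E_iA_{i+1}-q^{-1/2}A_{i+1}E_i .
\end{equation}
They are tied to the probe by the following statement.

\prop{1} For every admissible $\lambda$ and every $i\le N$,
\begin{equation}\label{key}
\la A_i^TA_i\ra=\sum_r\rho_r(\lambda,m)\,q^{N-i+\ka_r-n_i}\,w_r^{(i)}(B).
\end{equation}
Moreover,
\begin{equation}\label{Jm}
\la J^{-1}\ra_i=\sum_{k=1}^{i}q^{-2(m_{ki}-k+1)}
-\sum_{k=1}^{i-1}q^{-2(m_{k,i-1}-k)} .
\end{equation}

\medskip
To prove this, we recall the commutation rules of the root elements
(\ref{A}), which follow from the defining relations \cite{J86}. For $j<N$,
\[
\begin{array}{l}
E_jA_{j+1}-q^{-1}A_{j+1}E_j=q^{-1/2}A_j,\qquad E_jA_j=qA_jE_j,\\[2mm]
F_jA_j-A_jF_j=q^{1/2}A_{j+1}q^{-H_j},
\end{array}
\]
and in all remaining cases $E_j$ and $F_j$ commute with $A_i$. Comparison
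with (\ref{cop}) shows that these rules say precisely that the map
\[
\Phi:V_m\otimes V\to V_\lambda,\qquad
\Phi(B\otimes e_i)=q^{(n_i+i-N)/2}A_iB,
\]
commutes with $U_q(gl_N)$. Thus $(\Phi u,\Phi u')$ is a contravariant form
on the multiplicity-free space $V_m\otimes V$. It therefore equals
$\sum_r\chi_r\,(u,\Pi_ru')$ with some constants $\chi_r$. Taking first
$u=u'=B\otimes e_i$, and then $u=u'=\Pi_r(B\otimes e_N)$, we get
\begin{equation}\label{chi}
q^{n_i+i-N}\la A_i^TA_i\ra=\sum_r\chi_rw_r^{(i)},\qquad
q^{n_N}\rho_r\omega_r=\chi_rw_r^{(N)} .
\end{equation}

One vector $B$ suffices to find $\chi_r$. The vector $B\otimes e_N$ is of
type $\mu$ under $U_q(gl_{N-1})$, so a channel $j\ge2$ can contribute only
if $\mu_{j-1}>m_j$. For $r=1$ take $\mu=(m_2,\dots,m_N)$. Then
$w_1^{(N)}=\omega_1=1$ and $n_N=\ka_1$. For $r\ge2$ raise the entry
$\mu_{r-1}$ of this row by one. Then only the channels $1$ and $r$
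contribute, $n_N=\ka_1-1$, and $\omega_r=1/[\ka_1-\ka_r]$. The equations
$w_1+w_r=1$ and $q^{2\ka_1}w_1+q^{2\ka_r}w_r=q^{2n_N}$, see (\ref{Jp}), give
$w_r^{(N)}=q^{n_N-\ka_r}/[\ka_1-\ka_r]$. In both cases (\ref{chi}) yields
$\chi_r=q^{\ka_r}\rho_r$, which proves (\ref{key}).

Next choose $\lambda$ with $\rho_r\ne0$. Then (\ref{chi}) shows that for
{\it every} $B$
\[
w_r^{(N)}=q^{n_N-\ka_r}\omega_r
=\frac{\prod_{k=1}^{N-1}(x_r-y_k)}{\prod_{k\ne r}(x_r-x_k)},\qquad
x_k=q^{-2\ka_k},\quad y_k=q^{-2(\mu_k-k)} .
\]
The right-hand side vanishes when $r$ is not a channel. So the weights are
the residues of $\prod(x-y_k)/\prod(x-x_k)$, as for Kerov's transition
measure \cite{Ker}. Expanding at $x=\infty$ gives
$\sum x_rw_r^{(N)}=\sum x_k-\sum y_k$, which is (\ref{Jm}) for $i=N$.

Finally let $i<N$. When moved by $T^{-1}$, the probe can only lower its
sort. Anyons of sorts above $i$ are therefore passed with the factor $1$,
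and they are also inert under $U_q(gl_i)$. Fixing their positions and sorts
splits $V^{\otimes n}$ into orthogonal tensor powers of the fundamental
representation of $U_q(gl_i)$. In each of them the component of $B$ has the
same rows $1,\dots,i$, and the case just proved applies with $N$ replaced by
$i$. Adding the contributions gives (\ref{Jm}).

\head{5. Masses for an arbitrary multiplet}

Define $A_{N+1,i}$ by (\ref{A}) with $F$ in place of $E$, and put
$\tilde A_{N+1,i}=A_{i,N+1}^T$ and $\tilde A_{i,N+1}=A_{N+1,i}^T$.
Equivalently, a tilde inverts $q$ in the coefficients of (\ref{A}) and
multiplies by $(-1)^{N-i}$. The mass of $B$ is $M_B=\la\hat M\ra$, where
\begin{equation}\label{M}
\begin{array}{l}
\hat M=\hat M_0+\alpha\hat L+\beta\hat R,\\[2mm]
\hat L=A_{3,N+1}\tilde A_{N+1,3}+\tilde A_{3,N+1}A_{N+1,3},\\[2mm]
\hat R=\tilde A_{N+1,3}A_{3,N+1}+A_{N+1,3}\tilde A_{3,N+1}.
\end{array}
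\end{equation}
For $N=4$ this is the operator of \cite{GKT8,GKT,GI}. We let $\hat M_0$ be
{\it any} operator commuting with $U_q(su_3)$. It contributes an arbitrary
constant $M_0(B)$ to each $SU(3)$ multiplet, and it includes the charm terms
$E_4F_4$ and $F_4E_4$ of \cite{GKT8,GKT}. Our sum rules thus concern the
splittings caused by strangeness, and assume nothing about the heavy quark
masses.

From now on the probe is strange: $i=3$, $s=n_3$, $w_r=w_r^{(3)}$. The first
term of $\hat R$ is $A_3^TA_3$. The second consists of the same words in
$E_j,F_j$ with conjugate coefficients, so
$\la\hat R\ra=2\Real\la A_3^TA_3\ra$. The automorphism
$E_j\leftrightarrow F_j$, $n_j\to-n_j$ takes $\hat R$ to $\hat L$. It
replaces each row $m$ of the pattern by $m^*=(-m_N,\dots,-m_1)$; call the
resulting vector $B^*$. Proposition 1 now gives the first half of our main
result.

\prop{2} For any multiplet $m$ and any admissible $\lambda$,
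\begin{equation}\label{main}
M_B=M_0(B)+\beta\sum_r\rho_r(\lambda,m)\,f_r(B)
+\alpha\sum_r\rho_r(\lambda^*,m^*)\,f_r(B^*),
\end{equation}
where the sums run over the channels of $m$ and of $m^*$, and the functions
\begin{equation}\label{f}
f_r(B)=2\Real\bigl(q^{N-3+\ka_r-s}\,w_r(B)\bigr)
\end{equation}
do not depend on $\lambda$. Call a relation
$\ell(M)\equiv\sum_B\ell_BM_B=0$ {\it universal} if it holds for all
admissible $\lambda$ and all $\hat M_0,\alpha,\beta$. A relation is
universal if and only if the $\ell_B$ add up to zero on each $SU(3)$
multiplet and $\ell$ annihilates all the functions $f_r(B)$ and $f_r(B^*)$.

\medskip
Sufficiency is clear from (\ref{main}). For necessity, the freedom in
$\hat M_0$ gives the first condition. Next take $\alpha=0$ and
$\lambda=(m^{+r},m_N)$. This weight is admissible, and $\lambda_k=m_k$ for
all $k\le N$ except $k=r$. Only $\rho_r$ is then nonzero, so $\ell(f_r)=0$.
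The same choice for $m^*$, with $\beta=0$, isolates each $f_r(B^*)$.

The number of channels is the number of distinct entries of $m$. With at
most three channels and $N=4$, or at most two channels and any $N$, the
weights are fixed by (\ref{w}), (\ref{Jp}) and (\ref{Jm}). This covers both
multiplets of ground-state baryons of four flavours.

\head{6. Masses of baryons $\frac32^+$}

Take first any symmetric multiplet $m=(n,0,\dots,0)$. An isoplet with $s$
strange quarks and $h$ heavier ones has the rows $(n-h,0,0)$ and
$(n-h-s,0)$. The channels of $m$ have $\ka_1=n$ and $\ka_2=-1$; those of
$m^*$ have $\ka_1=0$ and $\ka_N=1-n-N$. By (\ref{Jm}), $\la J^{-1}\ra_3$
equals $q^2+q^{2h-2n}(1-q^{2s+2})$ for $B$, and
$1+q^{2n-2h+4}(1-q^{-2s})$ for $B^*$. Hence
\[
w_1(B)=q^{2h+s-n}\frac{[s+1]}{[n+1]},\qquad
w_N(B^*)=q^{n-2h-s+5-N}\frac{[s]}{[n+N-1]} .
\]
With $y=2h+N-3$, formula (\ref{f}) gives
\[
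\begin{array}{ll}
f_1(B)=\dfrac{C_y[s+1]}{[n+1]}, &
f_2(B)=C_{s+4-N}-\dfrac{C_{y-n-1}[s+1]}{[n+1]},\\[4mm]
f_N(B^*)=\dfrac{C_y[s]}{[n+N-1]}, &
f_1(B^*)=C_{s+N-3}-\dfrac{C_{y-n-N+1}[s]}{[n+N-1]} .
\end{array}
\]
By (\ref{ids}), these span the same space as the four functions
\begin{equation}\label{four}
C_y[s+1],\quad C_y[s],\quad 2C_{s+4-N}+\xi^2[y][s+1],\quad
2C_{s+N-3}+\xi^2[y][s] .
\end{equation}

If $\lambda=(\lambda_1,0,\dots,0)$ is symmetric as well, the coefficients of
$f_2(B)$ and $f_1(B^*)$ vanish, and the splittings depend on $h$ only
through the factor $C_y$. Now let $N=4$ and $n=3$, so that $h$ is the charm
$c$. In $[4000]$ we have $\rho_1(\lambda,m)=[4]$ and
$\rho_4(\lambda^*,m^*)=[2][6]$, whence
\begin{equation}\label{4000}
M(s,c)=M_0(c)+C_{2c+1}\bigl(\alpha[2][s]+\beta[s+1]\bigr).
\end{equation}
At $c=0$ these are the masses of \cite{GI}, where the factor $C_1$ is
absorbed in $\alpha$ and $\beta$. For charmed baryons the factor changes,
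and it can no longer be absorbed. Put
\[
\tau=C_3/C_1=z^2-3,\qquad \tau'=C_5/C_1=z^4-5z^2+5,
\]
and introduce the combinations
\begin{equation}\label{D}
\begin{array}{l}
D_0=M_{\Xi_c^*}-M_{\Sigma_c^*}-\tau\,(M_{\Sigma^*}-M_\Delta),\\[2mm]
D_1=M_{\Omega_c^*}-M_{\Xi_c^*}-\tau\,(M_{\Xi^*}-M_{\Sigma^*}),\\[2mm]
D_2=M_{\Omega_{cc}^*}-M_{\Xi_{cc}^*}-\tau'(M_{\Sigma^*}-M_\Delta).
\end{array}
\end{equation}

\prop{3} In every symmetric dynamical representation, $[4000]$ included,
$D_0=D_1=D_2=0$. The universal sum rules of the $20$-plet $m=(3,0,0,0)$ are
exactly the linear combinations of (\ref{dec}) and
\begin{equation}\label{new32}
(z^2-3)\,D_2=(z^2-2)\,D_1+(z-2)(z^3+z^2-2z-1)\,D_0 .
\end{equation}

\medskip
The first assertion has just been shown. For the second, write
$\ell=\ell_0+\ell_1+\ell_2$, where $\ell_c$ is a combination of the spacings
$S^c_s=M(s+1,c)-M(s,c)$ of charm $c$. Put $X_c=\ell_c([s])$,
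$Y_c=\ell_c([s+1])$, $X=\sum X_c$ and $Y=\sum Y_c$. Since
$C_s=2[s+1]-z[s]$ and $C_{s+1}=z[s+1]-2[s]$, the functional $\ell$
annihilates (\ref{four}) exactly when
\[
\begin{array}{ll}
\sum_cC_{2c+1}X_c=0,\quad & \xi^2\sum_c[2c+1]X_c=-2(zY-2X),\\[2mm]
\sum_cC_{2c+1}Y_c=0,\quad & \xi^2\sum_c[2c+1]Y_c=-2(2Y-zX).
\end{array}
\]
We use $2C_{2c-1}=C_2C_{2c+1}-\xi^2z[2c+1]$, and the values
$C_{2c-1}/z=1,\,1,\,1+\xi^2$ for $c=0,1,2$. The system becomes
\[
\begin{array}{ll}
X_0+\tau X_1+\tau'X_2=0,\quad & zY-3X=\xi^2X_2,\\[2mm]
Y_0+\tau Y_1+\tau'Y_2=0,\quad & Y-zX=\xi^2Y_2 .
\end{array}
\]
There is only one spacing with $c=2$, so $Y_2=(z-1)X_2$. Because
$\tau\ne0,1$, the solution is determined by $X_2$. For $X_2=\tau$ it is
\[
\begin{array}{ll}
X_0=\tau(z-1), & Y_0=\tau(z^3-z^2-4z+5),\\[2mm]
X_1=-z^4+5z^2-z-4,\quad & Y_1=-z^5+z^4+4z^3-4z^2-z .
\end{array}
\]
The spacings $S^c_0$ and $S^c_1$ contribute to $(X_c,Y_c)$ the vectors
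$(1,z-1)$ and $(z-1,z^2-z-1)$, whose determinant is $z-2\ne0$. So $\ell$ is
fixed by the $X_c,Y_c$ up to a multiple of $S^0_2-zS^0_1+S^0_0$, which is
the rule (\ref{dec}). Solving for the coefficients gives
\[
\begin{array}{l}
\ell_0=\tau(z^2-2)S^0_1-\tau^2(z-1)S^0_0,\qquad \ell_2=\tau S^2_0,\\[2mm]
\ell_1=-(z^2-2)S^1_1-(z-2)(z^3+z^2-2z-1)S^1_0 ,
\end{array}
\]
and this is (\ref{new32}).

We turn to the data. Eliminating $q$ from (\ref{dec}) and $D_0=D_1=0$
leaves two relations with no free parameter:
\begin{equation}\label{free}
\left(\frac{M_\Omega-M_{\Xi^*}+M_{\Sigma^*}-M_\Delta}
{M_{\Xi^*}-M_{\Sigma^*}}\right)^{2}-3
=\frac{M_{\Xi_c^*}-M_{\Sigma_c^*}}{M_{\Sigma^*}-M_\Delta}
=\frac{M_{\Omega_c^*}-M_{\Xi_c^*}}{M_{\Xi^*}-M_{\Sigma^*}} .
\end{equation}
The isospin-averaged Breit--Wigner masses \cite{PDG} are, in MeV,
\[
\begin{array}{llll}
\Delta:\ 1232(2), & \Sigma^*:\ 1384.6(4), & \Xi^*:\ 1533.4(3), &
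\Omega:\ 1672.45(29),\\[1mm]
\Sigma_c^*:\ 2518.1(3), & \Xi_c^*:\ 2645.6(2), &
\Omega_c^*:\ 2765.9(2.0). &
\end{array}
\]
With experimental errors added in quadrature, the three members of
(\ref{free}) give:
\begin{center}
\begin{tabular}{lccc}
\hline
relation & $z^2-3$ & $z=[2]_q$ & $1/\nu$\\
\hline
decuplet rule (\ref{dec}) & $0.842(67)$ & $1.960(17)$ & $13$ to $21$\\
$D_0=0$ & $0.836(11)$ & $1.958(3)$ & $15.4(5)$\\
$D_1=0$ & $0.808(14)$ & $1.952(4)$ & $14.2(5)$\\
\hline
\end{tabular}
\end{center}
The three values agree within about $1.5$ standard deviations. Without
deformation each entry $z^2-3$ would be $1$, and the charmed spacings would
be too large by $25$ and $28$~MeV. Each new determination of $[2]_q$ is
about five times more precise than the decuplet one. The last of them does
not involve the broad $\Delta$. Inserting it in (\ref{dec}) predicts
$M_\Delta\simeq1233$~MeV.

The rule (\ref{new32}) is free of the choice $[4000]$. With $z$ taken from
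(\ref{dec}), it gives in {\it every} admissible representation
\begin{equation}\label{pred}
M_{\Omega_{cc}^*}-M_{\Xi_{cc}^*}=73\pm12\ {\rm MeV},
\end{equation}
where the error is that of the inputs only.

\head{7. Masses of baryons $\frac12^+$}

Let $N=4$ and $m=(2,1,0,0)$. Put $g=C_{m_{13}-m_{23}+1}$ and
$\phi=\la F_3E_3\ra$. The latter is the sum $\sum_r\rho_r\omega_r$ from
(\ref{GT}), applied to the rows $4,3,2$. With $I$ the isospin, the eleven
isoplets have the following data:
\begin{center}
\begin{tabular}{c|cccc|ccc|cc|cc}
 & $N$ & $\Lambda$ & $\Sigma$ & $\Xi$ & $\Sigma_c$ & $\Xi_c'$ & $\Omega_c$ &
 $\Lambda_c$ & $\Xi_c$ & $\Xi_{cc}$ & $\Omega_{cc}$\\
\hline
$s$ & 0&1&1&2 & 0&1&2 & 0&1 & 0&1\\
$c$ & 0&0&0&0 & 1&1&1 & 1&1 & 2&2\\
$2I+1$ & 2&1&3&2 & 3&2&1 & 1&2 & 2&1\\
$g$ & $C_2$&$C_2$&$C_2$&$C_2$ & $C_3$&$C_3$&$C_3$ & $C_1$&$C_1$ &
 $C_2$&$C_2$\\
$\phi$ & 0&0&0&0 & 1&$1/z$&0 & 1&$[3]/z$ & $z$&1
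\end{tabular}
\end{center}

There are three channels, with values $\ka,\ka',\ka''$. Interpolation on the
spectrum of $J$ gives the weight of the first:
\[
\xi^2[\ka-\ka'][\ka-\ka'']\,w
=q^{-\ka'-\ka''}\la J\ra_3-C_{\ka'-\ka''}+q^{\ka'+\ka''}\la J^{-1}\ra_3 .
\]
Put $K=\ka+\ka'+\ka''$ and $t=2\ka-K$, and define $t',t''$ likewise.
Substituting (\ref{Jp}) and using (\ref{f}), we obtain
\begin{equation}\label{three}
\begin{array}{l}
\xi^2[\ka-\ka'][\ka-\ka'']\,f=zC_{s+t}+\xi^2\phi\,C_{c+t}+p,\\[2mm]
p=2\Real\bigl(q^{1+K-s}\la J^{-1}\ra_3\bigr)
-C_{s-1+t}-C_{s-1+t'}-C_{s-1+t''}.
\end{array}
\end{equation}
The function $p$ is common to the three channels. Since the $q^t$ are
distinct, the three functions $f$ span the same space as $p$ and
$zq^{\pm s}+\xi^2\phi q^{\pm c}$.

For $m$ we have $\ka=2,0,-2$. For $m^*$ we have $\ka=0,-3,-5$, and
$s,c,\phi$ are replaced by $-s$, $-c$ and $\la E_3F_3\ra=\phi+[s-c]$. Insert
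(\ref{Jm}) into $p$, with $m_{33}=0$, $m_{13}+m_{23}=3-c$,
$m_{12}+m_{22}=3-c-s$ and $m_{12}-m_{22}=2I$. This gives $p_+$ for $m$ and
$p_-$ for $m^*$, where
\[
p_\pm=g\,C_{s-c\pm1}-C_{2I+1}C_{c+1}-C_2C_{s+1},\qquad
p_+-p_-=\xi^2g\,[s-c].
\]
Hence the six functions in (\ref{main}) span the same space as
\begin{equation}\label{six}
[s-c]\,q^{\pm c},\quad g\,[s-c],\quad z[s-1]+\xi^2\phi[c-1],\quad
z[s]+\xi^2\phi[c],\quad p_+ .
\end{equation}

There are seven independent splittings, so a sum rule has the form
\begin{equation}\label{new12}
\begin{array}{l}
k_1(M_\Lambda-M_N)+k_2(M_\Sigma-M_N)+k_3(M_\Xi-M_N)
+k_4(M_{\Xi_c'}-M_{\Sigma_c})\\[2mm]
\quad+\,k_5(M_{\Omega_c}-M_{\Sigma_c})+k_6(M_{\Xi_c}-M_{\Lambda_c})
+k_7(M_{\Omega_{cc}}-M_{\Xi_{cc}})=0 .
\end{array}
\end{equation}
We impose that it annihilate the functions (\ref{six}), in the order listed.
The first pair gives, since $q^2=zq-1$,
\[
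k_1+k_2+zk_3=(z-1)k_7,\qquad k_4+2k_5+k_6=-z(z-1)k_7 .
\]
With these two equations, the next three conditions become, after a factor
$z-2$ is cancelled,
\[
\begin{array}{l}
zk_6=-(z-1)(z^2-1)k_7,\qquad zk_3=-(2z^2+z-2)k_7,\\[2mm]
2zk_5=(z+2)\bigl((1-z)k_4+(z^2-z-1)k_6\bigr)-z^2(z^2+2z-2)k_7 .
\end{array}
\]
The last condition, also divided by $z-2$, reads
\[
\begin{array}{l}
z(z+1)k_1-z(z^2+z-1)k_2+(z^4+z^3-4z^2-3z+4)k_4\\[2mm]
\quad+\,z(z+2)(z^2-3)k_5-(2z^3+2z^2-5z-4)k_6+(z^4-5z^2-z+4)k_7=0 .
\end{array}
\]
These equations successively determine $k_6$, $k_3$, the pair $k_4,k_5$ and
the pair $k_1,k_2$ in terms of $k_7$. The only divisors are $z$, $z^2-2$ and
$z+2$, which are nonzero. We have proved:

\prop{4} The $20$-plet $m=(2,1,0,0)$ has exactly one universal sum rule, up
to a factor. It is (\ref{new12}) with $k_7=1$ and
\[
\begin{array}{l}
k_6=-\dfrac{(z-1)(z^2-1)}{z},\qquad k_3=-\dfrac{2z^2+z-2}{z},\\[4mm]
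k_4=-\dfrac{z^6+z^5-3z^4-z^3+5z^2-2}{z(z^2-2)},\qquad
k_5=-\dfrac{k_4}{2}-\dfrac{z-1}{2z},\\[4mm]
k_2=\dfrac{-z^9+z^8+10z^7-9z^6-29z^5+30z^4+30z^3-42z^2-8z+16}
{2z^3(z^2-2)},\\[4mm]
k_1=2z^2+2z-3-k_2 .
\end{array}
\]
In particular, no universal rule involves the octet alone.

\medskip
As a check, the channel $\ka=2$ of $m$ and the channel $\ka=0$ of $m^*$ in
(\ref{three}) reproduce the coefficients of $\beta$ and $\alpha$ in
eqs.~(13)--(16) of \cite{GKT8}, which were calculated directly in one
noncompact representation. The agreement is up to normalization and an
interchange of the two antitriplet labels there.

The rule could not be compared with experiment until LHCb observed the
$\Omega_{cc}^+$ in 2026. At $z=1.96$ the coefficients $k_1,\dots,k_7$ are
\[
6.417,\quad 2.186,\quad -3.900,\quad -14.136,\quad 6.823,\quad -1.392,
\quad 1,
\]
and the measured splittings \cite{PDG,LHCb}, in the same order and in MeV,
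are
\[
176.8,\quad 254.2,\quad 379.4,\quad 125.0,\quad 241.7,\quad 182.6,\quad
105.1 .
\]
The left side of (\ref{new12}) is about $-56$~MeV, while the positive terms
add up to about $3440$~MeV. The mismatch corresponds to a shift of $4$~MeV
in $M_{\Xi_c'}$, the mass with the largest coefficient. For comparison, the
Gell-Mann--Okubo rule misses $M_\Lambda$ by $9$~MeV. The rule is therefore
approximate, and it neglects $\Xi_c$--$\Xi_c'$ mixing. It depends little on
$q$ and holds slightly better at $q\to1$, so it gives no separate support to
a nonzero $\nu$.

\head{8. Concluding remarks}

We have extended the anyonic treatment of baryon masses from the decuplet in
one dynamical representation to all multiplets and all finite-dimensional
dynamical representations. The representation enters only through the real
numbers $\rho_r$, and the dependence on the baryon is carried by the
monodromy of one probe anyon. For four flavours the list of universal rules
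for the $SU(3)$ splittings is now complete. It consists of the known
decuplet rule (\ref{dec}) and the new rules (\ref{new32}) and (\ref{new12}).
In $[4000]$ the statistics parameter is overdetermined by measured masses,
and the relations (\ref{free}) hold with $\nu\simeq\frac1{15}$.

Some cautions are needed. The relations (\ref{free}) belong to the symmetric
dynamical representations and are not universal. The value of $\nu$ refers
to the four-flavour operator of \cite{GI}: for $N=5$ the factor $C_3/C_1$
becomes $C_4/C_2$, and the same charmed data give $\nu\simeq\frac1{18}$.
Nor does the agreement show that quarks are anyons, which remains a
dynamical question.

The model may well fail its next test. Heavy-diquark symmetry \cite{SW}
suggests nearly equal hyperfine splittings for $\Xi_{cc}$ and $\Omega_{cc}$,
and hence a value of $M_{\Omega_{cc}^*}-M_{\Xi_{cc}^*}$ near the measured
$105$~MeV of the spin-$\frac12$ pair, well above (\ref{pred}). By
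Proposition 3, no other choice of $\lambda$, $\hat M_0$, $\alpha$ or $\beta$
can move the prediction. A measurement of the two doubly charmed baryons
$\frac32^+$ will therefore test the four-flavour mass operator itself.

\end{document}
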